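\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\free}{\mathcal{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Rational expressions and triangular evaluations]{Noncommutative
rational expressions, their triangular evaluations and the free skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The difference-differential calculus for noncommutative rational functions
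rests on a theorem of Kaliuzhnyi-Verbovetskyi and Vinnikov, which evaluates
a matrix-valued rational expression on block upper triangular matrices. We
give a short proof of this theorem, over any field, by working entry by
entry with a square-zero ideal. We also use it to derive the universal
property of the free skew field without the theory of rational identities.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Rational expressions in noncommuting variables are used in automata theory,
in control, and in free probability; see Berstel--Reutenauer \cite{BR},
Helton--McCullough--Vinnikov \cite{HMV}, and Helton--Mai--Speicher
\cite{HMS}. The idea of differentiating functions of such variables by
means of triangular matrices goes back to Taylor \cite{Tay}. For rational
expressions, Kaliuzhnyi-Verbovetskyi--Vinnikov \cite{KVV12} defined
difference-differential operators $\Delta_j$ by recursion. Their key result,
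\cite[Theorem 4.8]{KVV12}, says that these operators compute the upper right
corner of the value of an expression on block upper triangular matrices. It
is this result that makes $\Delta_j$ well defined on rational functions; see
Yin \cite{Yin} for a recent application.

The closest arguments that we know are the following.
\begin{itemize}
\item The proof in \cite{KVV12} is an induction which carries permutation
matrices through every step. To pass to a block matrix of expressions, it
reduces to a single nonzero block, and then to $I_s\otimes R$. That case is
handled by evaluating at amplified tuples $X\otimes I_s$ and factoring the
permutation matrices.
\item Klep--Vinnikov--Vol\v{c}i\v{c} \cite[Section 5.2]{KlVV} also argue by
induction. They treat scalar expressions in several tuples of variables, so
block matrices of expressions do not occur.
\item In the general theory of Kaliuzhnyi-Verbovetskyi--Vinnikov
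\cite{KVV14}, the operator is defined as the corner. To recover the theorem,
one has to check that an expression is a noncommutative function on an
admissible domain, and then that the corner obeys the recursion.
\end{itemize}

This paper has two aims. The first is a simpler proof of
\cite[Theorem 4.8]{KVV12} in its full generality; see Theorem
\ref{thm:main}. We keep the triangular structure inside each entry of the
value of the expression. The theorem then becomes a first order expansion
along an ideal whose square is zero. An induction remains, since $\Delta_j$
is defined by one. However, the step for block matrices needs no
calculation, amplifications are not used, no $2\times2$ block matrices are
multiplied or inverted in the induction, and permutations enter only in the
last line. The link between derivations and square-zero ideals is classical;
see Bergman--Dicks \cite{BD} for its use in localization. Our contribution
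is the observation that, applied entrywise, it gives the whole theorem.

The second aim is to show that the theorem also shortens the construction of
the free skew field. In \cite[Propositions 2.1 and 2.2]{KVV12}, the skew
field property and the universal property are deduced from Amitsur's
theorems on generic matrices and rational identities \cite{Am,Row}. Section
\ref{s:field} proves both directly. The proof of Theorem \ref{thm:main} is
independent of that section, and none of our proofs relies on a result from
the papers cited.

\section{Noncommutative rational expressions}\label{s:expr}

We use the definitions of \cite{KVV12}. Let $\K$ be any field. Algebras are
associative unital $\K$-algebras, and homomorphisms preserve the identity.
Let $\free_d$ be the set of words in the letters $g_1,\ldots,g_d$. For
$w=g_{i_1}\cdots g_{i_\ell}$ and a tuple $x=(x_1,\ldots,x_d)$, we put
$x^w=x_{i_1}\cdots x_{i_\ell}$.

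A \emph{formal expression} is built from matrix-valued polynomials
$P=\sum_wP_wz^w$, $P_w\in\K^{p\times q}$, by four operations: sum, product,
inversion, and forming a block matrix $[R_{\alpha\beta}]$. The sizes are
assumed compatible. The expression is \emph{scalar} if every matrix occurring
in it is $1\times1$.

Let $\mathcal A$ be an algebra and $x\in\mathcal A^d$. The value $P(x)$ is
the matrix $\sum_wP_w\otimes x^w$ with entries
$\sum_w(P_w)_{ab}\,x^w\in\mathcal A$. The four operations are then performed
on matrices over $\mathcal A$. We say that $R$ is \emph{defined at} $x$ if
all the required inverses exist. If $\phi\colon\mathcal A\to\mathcal B$ is a
homomorphism, applied entrywise, and $R$ is defined at $x$, then $R$ is
defined at $\phi(x)$ and
\begin{equation}\label{eq:hom}
R(\phi(x))=\phi(R(x)).
\end{equation}

We write $\dom_nR$ for the set of tuples in $(\K^{n\times n})^d$ at which
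$R$ is defined, and $\dom R=\bigcup_n\dom_nR$. For $Z\in\dom_nR$, the value
$R(Z)$ is thus a $p\times q$ matrix whose \emph{entries} $R(Z)_{ab}$ are
$n\times n$ matrices. A \emph{noncommutative rational expression}, or simply
an \emph{expression}, is a formal expression with nonempty domain. Two
expressions are \emph{equivalent}, $R_1\sim R_2$, if their domains meet and
their values agree on the intersection.

\section{Difference-differential calculus}\label{s:calc}

The operator $\Delta_j$ takes a $p\times q$ expression $R$ to a $p\times q$
expression in two tuples $z,z'$, with domain $\dom R\times\dom R$. Its value
at $(Z,Z')\in\dom_nR\times\dom_{n'}R$ is a matrix over
$\K^{n\times n}\otimes\K^{n'\times n'}$. In the following definition,
$R\otimes1$ and $1\otimes R$ evaluate to the matrices with entries
$R(Z)_{ab}\otimes I_{n'}$ and $I_n\otimes R(Z')_{ab}$, respectively.

\begin{dfn}[{\cite[Definition 4.4]{KVV12}}]\label{dfn:delta}
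For $j=1,\ldots,d$,
\begin{align*}
\Delta_j(P)&=\sum_wP_w\sum_{u,v\colon w=ug_jv}z^u\otimes z'^v,\\
\Delta_j(R_1+R_2)&=\Delta_j(R_1)+\Delta_j(R_2),\\
\Delta_j(R_1R_2)&=\Delta_j(R_1)(1\otimes R_2)+(R_1\otimes1)\Delta_j(R_2),\\
\Delta_j(R^{-1})&=-(R^{-1}\otimes1)\Delta_j(R)(1\otimes R^{-1}),\\
\Delta_j([R_{\alpha\beta}])&=[\Delta_j(R_{\alpha\beta})].
\end{align*}
\end{dfn}

\begin{ex}\label{ex:conj}
For $r=(z_1z_2)z_1^{-1}$, the value of $\Delta_2(r)$ at $(Z,Z')$ is
$Z_1\otimes(Z_1')^{-1}$.
\end{ex}

Tensors act on matrices $H\in\K^{n\times n'}$ by $(A\otimes B)(H)=AHB$, and
a matrix of tensors acts on $H$ entry by entry. Given $Z$, $Z'$, and
$W\in(\K^{n\times n'})^d$, we abbreviate
$$\partial R=\sum_{j=1}^d\Delta_j(R)(Z,Z')(W_j).$$
This is a $p\times q$ matrix with entries in $\K^{n\times n'}$. For any
tensor $\tau$ we have $\big((A\otimes I)\tau(I\otimes B)\big)(H)=A\tau(H)B$.
So in this notation Definition \ref{dfn:delta} reads
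\begin{equation}\label{eq:rules}
\begin{aligned}
\partial P&=\sum_wP_w\otimes\sum_{j,u,v\colon w=ug_jv}Z^uW_jZ'^v,\\
\partial(R_1+R_2)&=\partial R_1+\partial R_2,\\
\partial(R_1R_2)&=(\partial R_1)R_2(Z')+R_1(Z)(\partial R_2),\\
\partial(R^{-1})&=-R(Z)^{-1}(\partial R)R(Z')^{-1},\\
\partial[R_{\alpha\beta}]&=[\partial R_{\alpha\beta}].
\end{aligned}
\end{equation}

Let $\Pi(m,p)$ be the permutation matrix that sends $\xi\otimes\eta$ to
$\eta\otimes\xi$ for $\xi\in\K^p$, $\eta\in\K^m$; it is called $P(m,p)$ in
\cite{KVV12}. Let $E_{ab}$ be the $p\times q$ matrix units. A $p\times q$
matrix $M=\sum E_{ab}\otimes M_{ab}$ with $m\times m'$ entries satisfies
\begin{equation}\label{eq:flip}
\Pi(m,p)\,M\,\Pi(m',q)^\top=\sum_{a,b}M_{ab}\otimes E_{ab}.
\end{equation}

\begin{thm}[{\cite[Theorem 4.8]{KVV12}}]\label{thm:main}
Suppose that $R$ is a $p\times q$ expression, $Z\in\dom_nR$,
$Z'\in\dom_{n'}R$, and $W\in(\K^{n\times n'})^d$. Then the tuple $X$ with
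$X_j=\left[\begin{smallmatrix}Z_j&W_j\\0&Z'_j\end{smallmatrix}\right]$
belongs to $\dom_{n+n'}R$, and
\begin{equation}\label{eq:entry}
R(X)_{ab}=\begin{bmatrix}R(Z)_{ab}&(\partial R)_{ab}\\
0&R(Z')_{ab}\end{bmatrix}\qquad\text{for all }a,b.
\end{equation}
Consequently,
\begin{multline}\label{eq:main}
\Pi(n+n',p)\,R(X)\,\Pi(n+n',q)^\top\\
=\begin{bmatrix}
\Pi(n,p)R(Z)\Pi(n,q)^\top&\Pi(n,p)(\partial R)\Pi(n',q)^\top\\
0&\Pi(n',p)R(Z')\Pi(n',q)^\top
\end{bmatrix}.
\end{multline}
\end{thm}

\begin{proof}
Let $\mathcal D$ be the algebra of block diagonal matrices $A\oplus A'$ with
blocks of sizes $n$ and $n'$. Identify $H\in\K^{n\times n'}$ with
$\left[\begin{smallmatrix}0&H\\0&0\end{smallmatrix}\right]$, and call the
space of these matrices $\mathcal N$. Then
\begin{equation}\label{eq:ideal}
(A\oplus A')H=AH,\qquad H(A\oplus A')=HA',\qquad\mathcal N^2=0,
\end{equation}
and $X=D+W$, where $D=Z\oplus Z'$. Operations in $\mathcal D$ are
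componentwise, so $R$ is defined at $D$ and
$R(D)_{ab}=R(Z)_{ab}\oplus R(Z')_{ab}$. By \eqref{eq:ideal}, we may write
$D$ for both $Z$ and $Z'$ on the right-hand sides of \eqref{eq:rules}.
Formula \eqref{eq:entry} becomes
\begin{equation}\label{eq:taylor}
R(D+W)=R(D)+\partial R.
\end{equation}
We prove this, along with the existence of the left-hand side, by induction
on $R$.

For a polynomial, multiply out $(D+W)^w$. The terms with two or more factors
from $W$ vanish, which leaves $D^w+\sum_{w=ug_jv}D^uW_jD^v$, as required.
For a sum or a block matrix, add the identities \eqref{eq:taylor} for the
constituents, or arrange them in a block matrix. For a product,
$(\partial R_1)(\partial R_2)=0$ gives
$$\big(R_1(D)+\partial R_1\big)\big(R_2(D)+\partial R_2\big)
=(R_1R_2)(D)+\partial(R_1R_2).$$
For an inverse $R^{-1}$, the matrix $A=R(D)$ is invertible over
$\mathcal D$, and $(A^{-1}\partial R)^2=0$. Hence
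$R(X)=A(I+A^{-1}\partial R)$ is invertible, with inverse
$$(I-A^{-1}\partial R)A^{-1}=R^{-1}(D)+\partial(R^{-1}).$$
This proves \eqref{eq:entry}. Tensoring it on the right with $E_{ab}$ and
summing over $a,b$ gives \eqref{eq:main}, by \eqref{eq:flip}.
\end{proof}

\begin{cor}\label{cor:equiv}
If $R_1\sim R_2$, then $\Delta_j(R_1)(Z,Z')=\Delta_j(R_2)(Z,Z')$ for all
$Z,Z'\in\dom R_1\cap\dom R_2$.
\end{cor}

\begin{proof}
Take $W_j=H$ and $W_i=0$ for $i\neq j$. Then $X$ lies in both domains, so by
\eqref{eq:entry} the two values act in the same way on every $H$. A tensor
is determined by its action, because tensor products of matrix units act as
the matrix units of $\operatorname{End}(\K^{n\times n'})$.
\end{proof}

\begin{rem}\label{rem:several}
The proof also gives the version for expressions in $\ell$ tuples, stated in
\cite[Remark 4.15]{KVV12}, where the last tuple is triangular. Freeze the
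other tuples, and let $\mathcal C$ be the tensor product of the matrix
algebras in which they lie. Replace $\mathcal D$ and $\mathcal N$ by
$\mathcal C\otimes\mathcal D$ and $\mathcal C\otimes\mathcal N$. The last
four rules in \eqref{eq:rules} are unchanged. The only new case is
$R\otimes R'$, where the last tuple occurs in $R'$ alone and
$\Delta_j(R\otimes R')=R\otimes\Delta_j(R')$. Here \eqref{eq:taylor} holds
for $R'$ by induction on $\ell$, and we tensor it with the value of $R$.
\end{rem}

\begin{rem}\label{rem:edom}
Theorem \ref{thm:main} concerns domains. It does not carry over to the
extended domains of \cite{KVV12}, which need not be closed under direct
sums; see Vol\v{c}i\v{c} \cite{Vol}. E.g., on $1\times1$ matrices the
expression $r$ of Example \ref{ex:conj} simplifies to $z_2$, whereas
$\Delta_2(r)$ has a pole at $z_1'=0$. So the inclusion of extended domains
in \cite[Corollary 4.10]{KVV12} fails for this $r$. We do not use it.
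\end{rem}

\section{Noncommutative rational functions}\label{s:field}

In this section we pass from expressions to functions. All expressions are
now scalar.

\subsection{Generic matrices.}\label{s:generic}
A $d$-tuple $T$ of $n\times n$ matrices over an extension field of $\K$ is
\emph{generic} if its $dn^2$ entries are algebraically independent over
$\K$. We write $\K[T]$ and $\K(T)$ for the ring and the field that these
entries generate. The next lemma is standard; cf.\ the treatment of finite
fields in \cite[Section 2]{KVV12}.

\begin{lem}\label{lem:generic}
Let $T$ be a generic tuple of size $n$.
\begin{enumerate}
\item If $Z\in\dom_nr$, then $r$ is defined at $T$, and $r(Z)\neq0$ implies
$r(T)\neq0$.
\item If formal expressions $r_1,\ldots,r_k$ are defined at $T$, then there
is $Z\in\bigcap_i\dom r_i$ such that $r_i(Z)\neq0$ whenever $r_i(T)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
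(1) Let $\mathcal O\subseteq\K(T)$ be the ring of functions regular at $Z$.
By Cramer's rule, a matrix over $\mathcal O$ with invertible value at $Z$ is
invertible over $\mathcal O$. By induction, $r(T)$ exists in
$\mathcal O^{n\times n}$ and has value $r(Z)$ at $Z$.

(2) Choose a nonzero $f\in\K[T]$ such that all matrices met in computing the
$r_i(T)$ have entries in $C=\K[T][1/f]$, and each nonzero $r_i(T)$ has an
entry that is a unit of $C$. Evaluate at a point over the algebraic closure
of $\K$ where $f\neq0$. This maps $C$ into a finite extension of $\K$, which
embeds into some $\K^{m\times m}$ by acting on itself. Now apply
\eqref{eq:hom} to the resulting homomorphism
$C^{n\times n}\to\K^{nm\times nm}$.
\end{proof}

Call a set of matrix tuples \emph{large} if it contains the intersection of
finitely many domains of expressions. Choose a point in each of these
domains, bring the points to a common size by taking direct sums of copies,
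and apply both parts of the lemma. This shows that large sets are nonempty.
Include also a point where $r\neq0$: it follows that an expression $r$ which
vanishes on a large set vanishes on all of $\dom r$.

Thus two expressions are equivalent exactly when they agree on a large set.
The equivalence classes, called \emph{noncommutative rational functions},
therefore form an algebra $\KK$. It contains
$\K\langle z_1,\ldots,z_d\rangle$. Indeed, a nonzero polynomial of degree
$k$ acts nontrivially on the finite-dimensional quotient of this ring by the
monomials of length greater than $k$.

\subsection{Inversion.}\label{s:inversion}
The following is \cite[Proposition 2.1]{KVV12}. The use of a skew field of
twisted Laurent series in this connection is classical; see, e.g., Cohn
\cite{Co95}. We exhibit a generic tuple inside such a skew field, which
avoids central localization.

\begin{prop}\label{prop:invert}
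If $r\not\sim0$, then $r(Z)$ is invertible for some $Z\in\dom r$. Hence
$\KK$ is a skew field.
\end{prop}

\begin{proof}
Suppose $r$ has a nonzero value on $\dom_nr$, and index rows and columns by
$\mathbb Z/n\mathbb Z$. Let $E=\K(s_{j,a,b})$ be the field of rational
functions in $dn^2$ commuting variables, and let $\sigma$ be its
automorphism $s_{j,a,b}\mapsto s_{j,a+1,b+1}$. For $f\in E$, put
$\widehat f=\diag(f,\sigma f,\ldots,\sigma^{n-1}f)$. Let $S$ have entries
$S_{a,a+1}=t$ and zeros elsewhere, so that
$S\widehat f=\widehat{\sigma f}S$.

The series $\sum_{k\geq k_0}\widehat{f_k}S^k$, $k_0\in\mathbb Z$, form a
subalgebra $\mathbf D$ of $E((t))^{n\times n}$. A nonzero element of
$\mathbf D$ can be written as $\widehat fS^k(I-N)$, where $f\neq0$ and
$N\in\mathbf D$ involves only positive powers of $S$. By the geometric
series, it is invertible in $\mathbf D$. So $\mathbf D$ is a skew field.

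The matrices $T_j=\sum_{k=0}^{n-1}\widehat{s_{j,0,k}}S^k\in\mathbf D$ have
entries $(T_j)_{a,a+k}=s_{j,a,a+k}t^k$, so $T$ is generic. By Lemma
\ref{lem:generic}(1), $r(T)$ exists and is nonzero. Since $r$ is scalar,
$r(T)\in\mathbf D$, and hence $r^{-1}$ is defined at $T$. By Lemma
\ref{lem:generic}(2), $r^{-1}$ has nonempty domain. Its class is the inverse
of the class of $r$.
\end{proof}

Every expression $r$ is defined at $z=(z_1,\ldots,z_d)\in\KK^d$, and $r(z)$
is its class. In particular, $z$ generates $\KK$ as a skew field over $\K$.

\subsection{Difference-differential operators on functions.}\label{s:oper}
The first paragraph of the next proof is the argument of
\cite[Theorem 4.2]{KVV12}.

\begin{cor}\label{cor:delta}
Definition \ref{dfn:delta} induces linear maps
$\Delta_j\colon\KK\to\KK\otimes_\K\KK$ which obey the same rules.
\end{cor}

\begin{proof}
An element $\sum_i\rr_i\otimes\rr_i'$ has values
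$\sum_ir_i(Z)\otimes r_i'(Z')$ for $Z,Z'$ in a large set, where $r_i,r_i'$
are representatives. After shrinking the set, these values do not depend on
the choices made, and they respect sums and products. They also determine
the element. Indeed, suppose they vanish, and take the $\rr_i$ linearly
independent. For each $Z'$ in the set and all $a,b$, we get
$\sum_ir_i'(Z')_{ab}\,\rr_i=0$. Hence $r_i'(Z')=0$, and so $\rr_i'=0$.

Definition \ref{dfn:delta}, read in $\KK\otimes\KK$, assigns to $r$ an
element with values $\Delta_j(r)(Z,Z')$. By Corollary \ref{cor:equiv}, this
element depends only on the class of $r$.
\end{proof}

\subsection{The universal property.}\label{s:universal}
A \emph{pencil} is a square matrix $M=M_0+\sum_jM_jz_j$ with coefficient
matrices over $\K$. Our proof of the next proposition is an algebraic
counterpart of an argument of Mai--Speicher--Yin \cite{MSY}. They used the
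left and right kernels of a pencil, and induction on its size, to prove
invertibility at suitable tuples of operators.

\begin{prop}\label{prop:pencil}
Let $\LL$ be a skew field which is a $\K$-algebra, and let $x\in\LL^d$. If
$M$ is a pencil and $M(x)$ is invertible, then $M$ is invertible over $\KK$.
\end{prop}

\begin{proof}
Take a counterexample of least size $m$. There are a nonzero row $u$ and a
nonzero column $v$ over $\KK$ with $uM=0$ and $Mv=0$.

The entries of $v$ are linearly independent over $\K$. Otherwise, replacing
$M$ by $MG^{-1}$ and $v$ by $Gv$ for a suitable $G\in GL_m(\K)$, we may
assume $v_m=0$. The first $m-1$ columns of $M(x)$ contain an invertible
submatrix of size $m-1$. By minimality, the corresponding submatrix of $M$
is invertible over $\KK$. It annihilates $(v_1,\ldots,v_{m-1})^\top$, so
$v=0$, a contradiction. By symmetry, the entries of $u$ are also linearly
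independent over $\K$.

Applying $\Delta_j$ entrywise to $Mv=0$ gives
$M_j(1\otimes v)+(M\otimes1)\Delta_j(v)=0$. Multiplying on the left by
$u\otimes1$, we obtain
$$\sum_{a,b}(M_j)_{ab}\,u_a\otimes v_b=0.$$
The tensors $u_a\otimes v_b$ are linearly independent, so $M_j=0$ for
$j=1,\ldots,d$. Thus $M=M_0=M(x)$ is a constant invertible matrix, a
contradiction.
\end{proof}

We can now prove \cite[Proposition 2.2]{KVV12}, a result that goes back to
Amitsur \cite{Am}. The linearization in the proof is the usual one; see
Cohn--Reutenauer \cite{CR} and Helton--Mai--Speicher \cite{HMS}.

\begin{thm}\label{thm:universal}
Every ring homomorphism $\phi$ from $\K\langle z_1,\ldots,z_d\rangle$ to a
skew field $\LL$ extends to a homomorphism $\theta\colon\KK_0\to\LL$ on a
subring $\KK_0\subseteq\KK$ such that, for nonzero $\rr\in\KK_0$,
\begin{equation}\label{eq:local}
\rr^{-1}\in\KK_0\quad\Longleftrightarrow\quad\theta(\rr)\neq0.
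\end{equation}
One can choose $\theta$ so that every other extension with this property
extends $\theta$. Thus $\KK$ is the universal skew field of fractions of
$\K\langle z_1,\ldots,z_d\rangle$.
\end{thm}

\begin{proof}
The centralizer of $\phi(\K)$ in $\LL$ is a skew field and a $\K$-algebra,
and it contains $x_j=\phi(z_j)$. We evaluate expressions at $x$ in this
algebra.

For each formal expression $r$ there are a constant row $c$, a pencil $M$,
and a constant column $b$ with the following property. At any tuple $y$, in
any algebra, at which $r$ is defined, $M(y)$ is invertible and
$r(y)=cM(y)^{-1}b$. For a constant or a variable $\lambda$, take
$c=[1\ \ 0]$,
$M=\left[\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right]$, and
$b=[0\ \ 1]^\top$. For $r_1+r_2$, $r_1r_2$, and $r^{-1}$, take respectively
\begin{gather*}
[c_1\ \ c_2],\ \begin{bmatrix}M_1&0\\0&M_2\end{bmatrix},\
\begin{bmatrix}b_1\\b_2\end{bmatrix};\qquad
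[c_1\ \ 0],\ \begin{bmatrix}M_1&-b_1c_2\\0&M_2\end{bmatrix},\
\begin{bmatrix}0\\b_2\end{bmatrix};\\
[0\ \ 1],\ \widetilde M=\begin{bmatrix}M&b\\-c&0\end{bmatrix},\
\begin{bmatrix}0\\1\end{bmatrix}.
\end{gather*}
Here the subscripts refer to $r_1$ and $r_2$. In the last case, $r(y)$ is
the Schur complement of $M(y)$ in $\widetilde M(y)$. So, wherever $r$ is
defined, $r(y)$ is invertible if and only if $\widetilde M(y)$ is.

Suppose $r$ is defined at both $x$ and $z$. Proposition \ref{prop:pencil},
applied to $\widetilde M$, shows that
\begin{equation}\label{eq:nonzero}
r(x)\neq0\quad\Longrightarrow\quad r(z)\neq0.
\end{equation}
By induction, every formal expression defined at $x$ is therefore defined at
$z$. Let $\KK_0$ be the set of values $r(z)$ of these expressions, and put
$\theta(r(z))=r(x)$. This is well defined, by \eqref{eq:nonzero} applied to
differences, and it is a homomorphism extending $\phi$. If $r(x)\neq0$, then
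$r^{-1}$ is defined at $x$, so $r(z)^{-1}\in\KK_0$. Conversely, a
homomorphism cannot send a unit to zero. This proves \eqref{eq:local}.

Finally, let $\theta'\colon\KK_0'\to\LL$ be another extension satisfying
\eqref{eq:local}. For every $r$ defined at $x$, we have $r(z)\in\KK_0'$ and
$\theta'(r(z))=r(x)$. This follows by induction on $r$, using
\eqref{eq:local} for $\theta'$ at each inversion. Hence $\theta'$ extends
$\theta$.
\end{proof}

\section{Conclusions}\label{s:conc}

Read entry by entry, the triangular evaluation formula says that
$R(D+W)=R(D)+\partial R$ when $W$ lies in a square-zero ideal. In this form
it takes three one-line calculations to prove, and matrix-valued expressions
cost no more than scalar ones. The formula makes the operators $\Delta_j$
well defined on rational functions. These operators, applied to a null
vector of a pencil, then give the universal property of the free skew field.

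\end{document}
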